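\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\IK}{{\mathbb K}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\bfK}{{\mathbf K}}
\newcommand{\Cyc}{{\mathit{Cyc}}}
\newcommand{\VCyc}{{\mathit{VCyc}}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\chfd}{{\rm ch}_{\mathit{fd}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

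\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}

\title[Markers, swindles and the Farrell-Jones Conjecture]
{Markers, swindles and the Farrell-Jones Conjecture in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartels and Reich that the Farrell-Jones
assembly map in algebraic $K$-theory is bijective, in every degree and over every ring,
for fundamental groups of closed negatively curved manifolds. The proof is combinatorial.
It uses no flow space, no boundary at infinity and no continuous control, and it applies
to all word hyperbolic groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%---------------------------------------------------------------------
\section{Introduction}

The algebraic $K$-theory of a group ring $R\Gamma$ is expected to be determined by that of
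the rings $RH$, where $H$ runs through the virtually cyclic subgroups of $\Gamma$. This
prediction is due to Farrell and Jones \cite{FJ93}. In the language of \cite{DL} it reads
as follows.

\begin{conjecture} \label{con:FJ}
For every group $\Gamma$, every ring $R$ with unit and every $q \in \IZ$ the assembly map
\[
H_q^{\Gamma}(E\Gamma(\VCyc);\bfK_R) \to H_q^{\Gamma}(\pt;\bfK_R) \cong K_q(R\Gamma)
\]
is bijective.
\end{conjecture}

We write $\Cyc$ and $\VCyc$ for the families of cyclic and of virtually cyclic subgroups,
and $E\Gamma(\calf)$ for the classifying space of a family $\calf$. The $\Gamma$-homology
theory $H_*^{\Gamma}(-;\bfK_R)$ takes the value $K_*(RH)$ on $\Gamma/H$, negative
$K$-groups included. The purpose of this paper is a new proof of the following result.

\begin{theorem}[Bartels-Reich \cite{BR05}] \label{thm:main}
If $\Gamma$ is the fundamental group of a closed Riemannian manifold whose sectional
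curvature is strictly negative, then
\[
H_q^{\Gamma}(E\Gamma(\Cyc);\bfK_R) \to K_q(R\Gamma)
\]
is bijective for every associative ring $R$ with unit and every $q \in \IZ$.
\end{theorem}

Such a group is torsion free and word hyperbolic \cite[II.4 and III.H.1]{BH}, and nothing
else about the manifold will be used. Our argument changes the coefficients, so we allow an
additive category with $\Gamma$-action in place of $R$, as in \cite{BR07}. What we prove is
therefore the following more general statement, first obtained in \cite{BLR}.

\begin{theorem}[Bartels-L\"uck-Reich] \label{thm:hyperbolic}
If $\Gamma$ is word hyperbolic and $\cala$ is an additive $\Gamma$-category, then
$H_*^{\Gamma}(E\Gamma(\VCyc);\bfK_{\cala}) \to H_*^{\Gamma}(\pt;\bfK_{\cala})$ is bijective.
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $\cala$ be the category of finitely generated free
$R$-modules with the trivial action \cite[Section~3]{BR07}, and recall that a torsion free
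virtually cyclic group is cyclic.

The proof of surjectivity in \cite{BR05} follows the program of \cite{FJ86}. It combines a
transfer to a sphere bundle, the geodesic flow, and a foliated control theorem based on
long and thin cell structures. Injectivity comes from a separate paper \cite{BFJR}. The
most economical earlier route to Theorem~\ref{thm:main} that we know is the argument of
\cite{BLR}, with the covers of \cite{BLRcover} replaced by the much simpler ones of
\cite{KR} or \cite{Bar17}. See \cite{Bar12} for a survey and \cite{BKW} for an extension
to localizing invariants. That route needs
\begin{itemize}
\item a continuously controlled model for the assembly map;
\item a compactification of the Rips complex \cite{BM}, or of the universal covering;
\item long thin covers of a flow space or coarse flow space, built by an induction on
      covering dimension and then pulled back along the flow;
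\item contracting maps to the nerves of these covers, and a stability theorem for
      controlled $K$-theory over simplicial complexes;
\item a transfer made of small singular simplices, which becomes a functor after its
      target has been enlarged.
\end{itemize}
We use none of these. Our proof has the following three steps.
\begin{enumerate}
\item[(I)] For each scale $n$, label the geodesic segments of the Cayley graph by points of
a $\Gamma$-set with cyclic isotropy. Segments that are close to a given one at scale $n$
receive at most $N$ different labels, with $N$ independent of $n$.
\item[(II)] Transfer a $K$-theory class to these labelled sets by tensoring with simplicial
chain complexes of the Rips complex. This is a functor as it stands. The required
finiteness comes from truncating a chain contraction.
\item[(III)] Filter by the number of labels that occur nearby, and kill each of the $N$
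filtration quotients by an Eilenberg swindle in the coefficients.
\end{enumerate}
Injectivity and surjectivity are obtained together. Beyond the definition of the assembly
map, the only input from $K$-theory is the list of four standard properties in
Subsection~\ref{subsec:conventions}.

Several ideas are borrowed. Transferring to a contractible fiber and then moving along
asymptotic geodesics is the method of Farrell and Jones \cite{FJ86}. Treating all scales at
once in a category of sequences, and detecting a class on single terms, is taken from
\cite{BLR}. Naryshkin and Vaccaro \cite{NV} bounded the Borel asymptotic dimension of the
boundary action by counting the lexicographically least geodesics between two small balls;
Lemma~\ref{lem:count} is a finite version of their count. Lemma~\ref{lem:markers} is a
variant of Krieger's marker lemma \cite{Kri}, and a similar greedy choice underlies the
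packing arguments in \cite{KR} and \cite{Bar17}. Turning an isomorphism conjecture into a
vanishing statement for modified coefficients is familiar from the Baum-Connes Conjecture
\cite{CEO}, \cite{MN}; see \cite{CE} for an algebraic counterpart. The coefficients we use
are bounded categories over an open cone in the sense of Pedersen and Weibel
\cite{PW85}, \cite{PW89}. To our knowledge the transfer in Step~(II), the vanishing theorem
in Step~(III) and the resulting proof are new.

We make no claim about $L$-theory. Nor does the argument cover non-positive curvature,
since the count in Step~(I) needs asymptotic geodesics to come uniformly close to each
other.

%---------------------------------------------------------------------
\section{Preliminaries}

\subsection{Conventions and notation} \label{subsec:conventions}

\subsubsection{Non-connective $K$-theory}
For a small additive category $\calc$ let $\IK^{-\infty}\calc$ be its non-connective
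$K$-theory spectrum \cite{PW85}, with homotopy groups $K_*\calc$. We use the following
facts.
\begin{enumerate}
\item[(K1)] Isomorphic additive functors induce the same map on $K_*$, and
$(F\oplus F')_*=F_*+F'_*$. In particular $F\oplus\Sigma\cong\Sigma$ implies $F_*=0$.
\item[(K2)] $K_*$ commutes with directed unions of additive categories.
\item[(K3)] A Karoubi filtration $\calb\subset\calc$ induces a natural fibration sequence
$\IK^{-\infty}\calb\to\IK^{-\infty}\calc\to\IK^{-\infty}(\calc/\calb)$, see \cite{CP}.
\item[(K4)] Let $\cald\subset\overline{\cald}$ be a full additive subcategory. Let
$\chfd\cald$ consist of the bounded complexes in $\overline{\cald}$ that are homotopy
retracts of bounded complexes in $\cald$, with chain homotopy equivalences as weak
equivalences. Then $K_*\cald\to K_*\chfd\cald$ is bijective. Two additive functors to
$\chfd\cald$ that are related by a natural weak equivalence induce the same map on $K_*$.
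\end{enumerate}
In (K3), $\calb$ is a full additive subcategory, and each $C\in\calc$ has a directed family
of splittings $C=B_i\oplus C_i$ with $B_i\in\calb$, compatibly with sums. Every morphism
from an object of $\calb$ to $C$ has to factor through some inclusion $B_i\to C$, and every
morphism in the other direction through some projection $C\to B_i$. The quotient
$\calc/\calb$ is formed by dividing out the morphisms that factor through $\calb$.
Property (K4) is the invariance of non-connective $K$-theory under functors that are
derived equivalences up to direct summands, see \cite{Sch06} and
\cite[Section~3.2]{Sch11}.

\subsubsection{Modules over a set}
An additive $\Gamma$-category is a small additive category $\cala$ with a strict left
action of $\Gamma$ by additive functors. We adjoin a $\Gamma$-fixed zero object if there is
none. For a set $X$ let $\overline{\calc}(X;\cala)$ be the category whose objects are
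families $A=(A_x)_{x\in X}$ of objects of $\cala$, and whose morphisms are matrices
$(\phi_{x',x}\colon A_x\to B_{x'})$ with finitely many nonzero entries in each column $x$.
The support of $A$ is $\{x \mid A_x\not\cong 0\}$. If $X$ is the vertex set of a graph, we
call $\phi$ \emph{bounded} if there is an $\alpha\in\IN$ such that $\phi_{x',x}\neq0$
implies that $x$ and $x'$ have distance at most $\alpha$.

If $X$ is a $\Gamma$-set, then $\Gamma$ acts on $\overline{\calc}(X;\cala)$ by
$(gA)_{gx}=g(A_x)$, and likewise on morphisms. For a free $\Gamma$-set $W$ the invariant
objects and morphisms form an additive category $\overline{\calc}^{\Gamma}(W;\cala)$. Let
$\calc^{\Gamma}(W;\cala)$ be the full subcategory of objects supported on finitely many
orbits. Every equivariant embedding $\Gamma\to W$ induces an equivalence
$\calc^{\Gamma}(\Gamma;\cala)\to\calc^{\Gamma}(W;\cala)$, and any two of these equivalences
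are isomorphic.

\subsubsection{Hyperbolic groups}
Let $S$ be a finite symmetric generating set of $\Gamma$ and let $d$ be the left invariant
word metric. The Gromov product $(y|y')_x=\frac12(d(x,y)+d(x,y')-d(y,y'))$ is non-negative,
is $1$-Lipschitz in each of its three variables, and satisfies
\begin{equation} \label{eq:product}
d(x,y)-d(y,y')\leq (y|y')_x\leq d(x,y).
\end{equation}
The group is word hyperbolic if there is an integer $\delta\geq1$ with
\begin{equation} \label{eq:hyp}
(y|y'')_x\geq\min\{(y|y')_x,(y'|y'')_x\}-\delta
\end{equation}
for all $x,y,y',y''\in\Gamma$. Let $u$ and $u'$ lie on geodesics from $x$ to $y$ and to
$y'$, at distances $a$ and $a'$ from $x$. Then $(u|y)_x=a$ and $(y'|u')_x=a'$, so two
applications of \eqref{eq:hyp} give
\begin{equation} \label{eq:fellow}
d(u,u')\leq a+a'-2\min\{a,a',(y|y')_x\}+4\delta .
\end{equation}

\subsection{Assembly with coefficients}
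We recall the definitions from \cite[Sections~2 and~3]{BR07}. For a $\Gamma$-set $X$ the
category $\cala*_{\Gamma}X$ has as objects the finitely supported families $(A_x)_{x\in X}$.
A morphism is a collection of morphisms $g(A_x)\to B_{gx}$, indexed by
$(g,x)\in\Gamma\times X$, almost all of which are zero. The functor
$\bfK_{\cala}(X)=\IK^{-\infty}(\cala*_{\Gamma}X)$ takes disjoint unions to wedges, up to
equivalence. Its restriction to orbits defines the $\Gamma$-homology theory
$H_*^{\Gamma}(-;\bfK_{\cala})$. An equivariant functor that is an equivalence of the
underlying categories induces an isomorphism of these theories.

The value on $\Gamma/H$ is $K_*(\cala\rtimes H)$, where $\cala\rtimes H=\cala*_H\pt$. We
identify $\cala\rtimes\Gamma$ with $\calc^{\Gamma}(\Gamma;\cala)$ via
$A\mapsto(gA)_{g\in\Gamma}$. Let $\Wh_*(\cala)$ denote the homotopy groups of the cofiber
of the assembly map. Thus there is a natural long exact sequence
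\begin{equation} \label{eq:les}
\cdots\to H_q^{\Gamma}(E\Gamma(\VCyc);\bfK_{\cala})\to K_q(\cala\rtimes\Gamma)
\to\Wh_q(\cala)\to\cdots ,
\end{equation}
and Theorem~\ref{thm:hyperbolic} asserts that $\Wh_*(\cala)=0$.

%---------------------------------------------------------------------
\section{Outline of the proof} \label{sec:outline}

Geometry and algebra meet in the following notion.

\begin{definition} \label{def:control}
A \emph{control space of multiplicity $N$} consists of
\begin{enumerate}
\item[(a)] a disjoint union $W=\coprod_{n\geq1}W_n$ of nonempty graphs, on each of which
$\Gamma$ acts by automorphisms, freely on the vertices, and
\item[(b)] a $\Gamma$-map $\lambda$ from the vertices of $W$ to a $\Gamma$-set $\call$ with
cyclic isotropy groups,
\end{enumerate}
such that, for every $n$, the map $\lambda$ takes at most $N$ values on each ball of radius
$n$ in $W_n$. We call $\lambda(w)$ the \emph{label} of $w$.
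\end{definition}

The graphs need not be locally finite, and we identify them with their vertex sets. Given
$W$, let $\overline{\cald}(\cala)$ be the subcategory of
$\overline{\calc}^{\Gamma}(W;\cala)$ with all objects and the bounded morphisms. Note that
a single bound has to work for all $n$. Let $\cald(\cala)$ be the full subcategory of
objects whose support meets each $W_n$ in finitely many orbits. Restriction to $W_n$ gives
\[
p_n\colon K_*\cald(\cala)\to K_*\calc^{\Gamma}(W_n;\cala)\cong K_*(\cala\rtimes\Gamma).
\]

In Section~\ref{sec:swindle} we define an additive $\Gamma$-category $T\cala$ and an
equivariant functor $\iota\colon\cala\to T\cala$. Iterating gives
$\iota^i\colon\cala\to T^i\cala$, and we use the same symbol for all induced maps. The
proof is organized by the following diagram, whose square commutes by naturality.
\[
\xymatrix{
K_*(\cala\rtimes\Gamma) \ar[r]^-{\tr} \ar[dr]_-{\id} &
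K_*\cald(\cala) \ar[r]^-{\iota^N} \ar[d]^-{p_n} &
K_*\cald(T^N\cala) \ar[d]^-{p_n} \\
& K_*(\cala\rtimes\Gamma) \ar[r]^-{\iota^N} & K_*(T^N\cala\rtimes\Gamma)
}
\]
We will establish three statements, each for all $\cala$.
\begin{enumerate}
\item[(i)] A hyperbolic group has a control space of some multiplicity $N$ for which there
is a map $\tr$ with $p_n\circ\tr=\id$ for all $n$ (Propositions~\ref{prop:control}
and~\ref{prop:transfer}).
\item[(ii)] The map $\iota\colon\Wh_*(\cala)\to\Wh_*(T\cala)$ is bijective, and
$\iota\colon K_*(\cala\rtimes H)\to K_*(T\cala\rtimes H)$ is zero for $H\in\VCyc$
(Proposition~\ref{prop:coefficients}).
\item[(iii)] For a control space of multiplicity $N$ and $\beta\in K_*\cald(\cala)$ we have
$p_n\iota^N\beta=0$ for all large $n$ (Theorem~\ref{thm:vanishing}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic} from (i)--(iii)]
By (i) and (iii) the bottom arrow of the diagram is zero. This applies to each $T^i\cala$
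in place of $\cala$, so $\varinjlim_iK_*(T^i\cala\rtimes\Gamma)=0$. By (ii) the
$\Gamma$-homology theory $\varinjlim_iH_*^{\Gamma}(-;\bfK_{T^i\cala})$ vanishes on
$\Gamma/H$ for all $H\in\VCyc$, and hence on $E\Gamma(\VCyc)$. The colimit of the sequences
\eqref{eq:les} now shows that $\varinjlim_i\Wh_*(T^i\cala)=0$. By (ii) this colimit is
$\Wh_*(\cala)$.
\end{proof}

%---------------------------------------------------------------------
\section{Gaining control via shortlex geodesics} \label{sec:labels}

In this section and the next, $\Gamma$ is hyperbolic. We set $r=4\delta$ and $N=4b^2$,
where $b$ is the number of elements in a ball of radius $4r+8\delta$ in $\Gamma$.

\subsection{Markers}
A one-sided or two-sided \emph{path} is a map $\gamma$ from $\IN=\{0,1,\dots\}$ or from
$\IZ$ to $\Gamma$ whose \emph{letters} $s_t=\gamma(t)^{-1}\gamma(t+1)$ lie in $S\cup\{1\}$.
Left translation by $\Gamma$ preserves letters and commutes with the shift
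$(\theta\gamma)(t)=\gamma(t+1)$.

Let $\call$ be the $\Gamma$-set of two-sided paths modulo the shift. Its isotropy groups
are cyclic. Indeed, the integers $k$ for which $\theta^k\gamma=g\gamma$ for some
$g\in\Gamma$ form a subgroup of $\IZ$, and $k\mapsto g$ is a homomorphism from this
subgroup onto the isotropy group of $[\gamma]$.

\begin{lemma} \label{lem:markers}
For each $m\geq1$ there are $\ell\in\IN$ and a $\Gamma$-map $\mu$ from the set of one-sided
paths to $\call$ such that for every $\gamma$
\begin{enumerate}
\item[(a)] $\mu(\gamma)$ depends only on the restriction of $\gamma$ to $[0,\ell]$;
\item[(b)] the set $\{\mu(\theta^t\gamma)\mid 0\leq t\leq m\}$ has at most $4$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that two sequences $e$, $e'$ indexed by $\IZ$, with periods $p,p'\in[1,m]$, are
equal if they agree in $2m$ consecutive places. For $t$ among the first $p$ of these places
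we have $e_{t+p'}=e'_{t+p'}=e'_t=e_t$. So $e$ also has period $p'$, and $e=e'$ follows.

Let $\gamma$ be a two-sided path. Its \emph{block} at $t$ is the word
$s_t\cdots s_{t+3m-1}$. Call a word of length $3m$ \emph{periodic} if it extends to a
sequence with a period in $[1,m]$. Fix a list $\omega_1,\dots,\omega_M$ of all non-periodic
words of length $3m$ in $S\cup\{1\}$. We mark integers in $M$ rounds. In round $i$ we mark
every $t$ whose block is $\omega_i$ and whose distance from all marks of earlier rounds
exceeds $m$.

If the blocks at $t$ and $t+p$ coincide for some $p\in[1,m]$, they are periodic. Hence any
two marks, even from the same round, are more than $m$ apart. Moreover, every $t$ with a
non-periodic block lies within $m$ of a mark. Define $\mu_t(\gamma)\in\call$ as follows.
\begin{itemize}
\item If the block at $t$ is not periodic, take the constant path at $\gamma(u)$, where $u$
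is the least mark in $[t-m,t+m]$.
\item If it is periodic, take the two-sided path that extends $\gamma|_{[t,t+3m]}$ and whose
letters have a period in $[1,m]$. It is unique by the first paragraph.
\end{itemize}
Let $t$ range over an interval $[t_0,t_0+m]$. The first case yields at most three values,
since $[t_0-m,t_0+2m]$ contains at most three marks. The second case yields at most one,
since any two of the blocks overlap in at least $2m$ places.

Clearly $\mu_t(g\gamma)=g\mu_t(\gamma)$ and $\mu_t(\theta\gamma)=\mu_{t+1}(\gamma)$. By
induction on $i$, whether $t$ is marked in round $i$ depends only on the letters with index
in $[t-(i-1)m,t+(i+2)m)$. So $\mu_t(\gamma)$ depends only on $\gamma|_{[t-a,t+a]}$, where
$a=(M+3)m$. Put $\ell=2a$, and define $\mu$ on a one-sided path by applying $\mu_a$ to any
two-sided extension.
\end{proof}

\subsection{Counting labels}
Order the set $S$. For $x,y\in\Gamma$ take the lexicographically least of the shortest
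words representing $x^{-1}y$. Let $\gamma_{x,y}$ be the one-sided path that starts at $x$,
spells this word, and then stays at $y$. We have $\gamma_{gx,gy}=g\gamma_{x,y}$. A subword
of such a least word is again one. Hence $\gamma=\gamma_{x,y}$ satisfies
\begin{equation} \label{eq:subpath}
\gamma_{\gamma(i),\gamma(j)}(t)=\gamma(i+t)\qquad\text{for } i\geq0,\ 0\leq t\leq j-i .
\end{equation}
For $n\geq1$ let $\ell_n$ and $\mu^{(n)}$ be given by Lemma~\ref{lem:markers} with $m=2n$,
and put
\[
\lambda_n(x,y)=\mu^{(n)}(\theta^{2n}\gamma_{x,y})\in\call .
\]

\begin{lemma} \label{lem:count}
Fix $x,y\in\Gamma$. Then $\lambda_n$ takes at most $N$ values on the set of pairs $(x',y')$
that satisfy $d(x,x')\leq n$ and at least one of the conditions
\[
d(y,y')\leq2r,\qquad (y|y')_{x'}\geq4n+\ell_n .
\]
\end{lemma}

\begin{proof}
Let $(x',y')$ be such a pair and put $c=d(x',y)-d(x,y)\in[-n,n]$. For $t\geq n$ the points
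$\gamma_{x,y}(t)$ and $\gamma_{x',y}(t+c)$ both have distance $\max\{0,d(x,y)-t\}$ from
$y$. This is at most $(x|x')_y$ by \eqref{eq:product}. So \eqref{eq:fellow}, with base
point $y$, gives
\[
d(\gamma_{x,y}(t),\gamma_{x',y}(t+c))\leq4\delta\qquad\text{for } t\geq n .
\]
Next let $0\leq t\leq4n+\ell_n$, and put $a=\min\{t,d(x',y)\}$ and $a'=\min\{t,d(x',y')\}$.
Then $\min\{a,a',(y|y')_{x'}\}\geq\max\{a,a'\}-2r$. Under the first condition this follows
from \eqref{eq:product}, and under the second we even have $a=a'=t\leq(y|y')_{x'}$. So
\eqref{eq:fellow} gives
\[
d(\gamma_{x',y}(t),\gamma_{x',y'}(t))\leq4r+4\delta\qquad\text{for } 0\leq t\leq4n+\ell_n .
\]
Therefore $u=\gamma_{x',y'}(n+c)$ and $u'=\gamma_{x',y'}(3n+\ell_n+c)$ lie within
$4r+8\delta$ of $\gamma_{x,y}(n)$ and $\gamma_{x,y}(3n+\ell_n)$ respectively. This leaves
at most $b^2$ possibilities for $(u,u')$. By \eqref{eq:subpath} the paths
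$\theta^{2n}\gamma_{x',y'}$ and $\theta^{n-c}\gamma_{u,u'}$ agree on $[0,\ell_n]$, whence
\[
\lambda_n(x',y')=\mu^{(n)}(\theta^{n-c}\gamma_{u,u'}).
\]
As $0\leq n-c\leq2n$, each pair $(u,u')$ accounts for at most $4$ values.
\end{proof}

\subsection{The control space}
Let $P$ be the Rips complex whose simplices are the nonempty subsets of $\Gamma$ of
diameter at most $r$. It is finite dimensional and locally finite. For a simplex $\sigma$
of a subdivision of $P$ let $\bar\sigma\subset\Gamma$ be the vertex set of the smallest
simplex of $P$ that contains $\sigma$.

Let $P_n$ be obtained from $P$ by one or more barycentric subdivisions, so many that the
following holds. If $\sigma_0,\dots,\sigma_k$, $k\leq n$, are simplices of $P_n$ and
consecutive ones intersect, then
\begin{equation} \label{eq:fine}
\bar\sigma_0\cap\dots\cap\bar\sigma_k\neq\emptyset .
\end{equation}
This is possible because each point of $P$ has a barycentric coordinate of size at least
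$1/(1+\dim P)$, while the variation of the coordinates over a simplex tends uniformly to
zero under subdivision.

Let $W_n$ be the set of pairs $(x,\sigma)$, where $x\in\Gamma$ and $\sigma$ is a simplex of
$P_n$. The diagonal action on $W_n$ is free, so we can choose a $\Gamma$-map
$\pi\colon W_n\to\Gamma$ with $\pi(x,\sigma)\in\bar\sigma$. Put
$\rho_n=\ell_n+(5+\delta)n+3r$. We make $W_n$ a graph by joining $(x,\sigma)$
\begin{enumerate}
\item[(E1)] to $(xs,\sigma)$ for $s\in S$,
\item[(E2)] to $(x,\tau)$ if one of $\sigma$, $\tau$ is a face of the other,
\item[(E3)] to $(x,\tau)$ if $(\pi(x,\sigma)|\pi(x,\tau))_x\geq\rho_n$.
\end{enumerate}
In the next section these three kinds of edges will carry the morphisms, the differential
and a chain homotopy, respectively. Define
$\lambda(x,\sigma)=\lambda_n(x,\pi(x,\sigma))$ on $W_n$.

\begin{proposition} \label{prop:control}
With these labels $W=\coprod_nW_n$ is a control space of multiplicity $N$.
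\end{proposition}

\begin{proof}
Everything is equivariant, so we only have to count labels. Let $(x_i,\sigma_i)$,
$0\leq i\leq k\leq n$, be an edge path in $W_n$. Put $y_i=\pi(x_i,\sigma_i)$ and $z=x_k$.
Then $d(x_i,z)\leq n$ for all $i$. By Lemma~\ref{lem:count}, applied to $(x_0,y_0)$, it is
enough to show that $d(y_0,y_k)\leq2r$ or $(y_0|y_k)_z\geq4n+\ell_n$.

Along a stretch of the path without (E3)-edges, any two $y_i$ are within $2r$ of each other
by \eqref{eq:fine}. So we may assume that an (E3)-edge occurs. For each such edge
$(y_i|y_{i+1})_z\geq\rho_n-n$, and thus $y_i$ and $y_{i+1}$ have distance at least
$\rho_n-n$ from $z$. It follows that $d(z,y_i)\geq\rho_n-n-2r$ for all $i$. For the other
edges $d(y_i,y_{i+1})\leq r$, so $(y_i|y_{i+1})_z\geq\rho_n-n-3r$ by \eqref{eq:product}.
Repeated use of \eqref{eq:hyp} gives
\[
(y_0|y_k)_z\geq\rho_n-n-3r-n\delta=4n+\ell_n . \qedhere
\]
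\end{proof}

%---------------------------------------------------------------------
\section{The transfer} \label{sec:transfer}

\subsection{A truncated contraction}
Orient the simplices of $P_n$ by the usual ordering of barycenters. Then $\Gamma$ permutes
the basis of the simplicial chain complex $C_*(P_n)$. Let $\epsilon$ be the chain map of
$C_*(P_n)$ that sends every vertex to the vertex $1\in\Gamma$ and vanishes in positive
degrees.

\begin{lemma} \label{lem:contraction}
There are endomorphisms $h$ and $h'$ of $C_*(P_n)$ of degree one and a finite subcomplex
$F_n\subset P_n$ such that
\begin{enumerate}
\item[(a)] $\partial h+h\partial=\id-\epsilon$;
\item[(b)] if $\tau$ occurs in $h'(\sigma)$, then $(1,\sigma)$ and $(1,\tau)$ have
distance at most $1$ in $W_n$;
\item[(c)] the image of $\id-\partial h'-h'\partial$ lies in $C_*(F_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|y|=d(1,y)$. Call a finite nonempty set $Z\subset\Gamma$ star-shaped if it contains
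the image of $\gamma_{1,y}$ for each $y\in Z$. We first recall Rips' argument
\cite[III.$\Gamma$.3]{BH}, which shows that the full subcomplex $P(Z)$ of $P$ on such a set
is contractible.

If $Z\neq\{1\}$, choose $y\in Z$ with $|y|$ maximal. Let $y'$ be the point of
$\gamma_{1,y}$ with $d(y,y')=\min\{2\delta,|y|\}$. We claim that every $z\in Z$ with
$d(z,y)\leq r$ satisfies $d(z,y')\leq r$. If $y'=1$ this is clear, since
$|z|\leq|y|\leq2\delta$. Otherwise \eqref{eq:hyp} gives
$(z|y')_1\geq\min\{(z|y)_1,|y'|\}-\delta$, and so
\[
d(z,y')\leq\max\{d(z,y)-2\delta,\ |z|-|y'|\}+2\delta\leq r .
\]
Thus the link of $y$ in $P(Z)$ is a cone with apex $y'$, and $P(Z)$ deformation retracts to
$P(Z-\{y\})$. As $Z-\{y\}$ is star-shaped, contractibility follows by induction.

For a simplex $\sigma$ of $P_n$ let $Z_{\sigma}$ be the union of the images of the paths
$\gamma_{1,y}$, $y\in\bar\sigma$. It is star-shaped by \eqref{eq:subpath}, and it contains
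$Z_{\tau}$ for each face $\tau$ of $\sigma$. By induction on the dimension, let $h(\sigma)$
be a chain in the subdivided complex $P(Z_{\sigma})$ that bounds the reduced cycle
$\sigma-\epsilon(\sigma)-h(\partial\sigma)$. This gives (a).

Let $h'(\sigma)$ be the part of $h(\sigma)$ formed by the simplices $\tau$ with
$|\pi(1,\tau)|\geq\rho_n+r$. For such a $\tau$ the point $z=\pi(1,\tau)$ lies on a geodesic
from $1$ to some $y\in\bar\sigma$. Hence
$(z|\pi(1,\sigma))_1\geq(z|y)_1-r=|z|-r\geq\rho_n$, and (E3) yields (b).

Let $F_n$ be the subdivided full subcomplex on the ball of radius $\rho_n+2r$ about $1$.
Then $h-h'$ takes values in $C_*(F_n)$. So does
$\id-\partial h'-h'\partial=\epsilon+\partial(h-h')+(h-h')\partial$, which is (c).
\end{proof}

\subsection{The transfer functor}

\begin{proposition} \label{prop:transfer}
For the control space of Proposition~\ref{prop:control} there is a homomorphism
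$\tr\colon K_*(\cala\rtimes\Gamma)\to K_*\cald(\cala)$ with $p_n\circ\tr=\id$ for all $n$.
\end{proposition}

\begin{proof}
For $A\in\calc^{\Gamma}(\Gamma;\cala)$ let $\tr A$ be the complex over $W$ that is
$A_x\otimes C_*(P_n)$ over $\{x\}\times P_n$. Explicitly, it has a copy of $A_x$ in degree
$\dim\sigma$ at each point $(x,\sigma)\in W_n$, and the entries of its differential are the
integer entries of $\partial$. The differential is bounded by (E2), and $\tr A$ is
concentrated in degrees $0,\dots,\dim P$.

For a morphism $\phi$ let $\tr\,\phi$ be the chain map with entries $\phi_{x',x}$ from
$(x,\sigma)$ to $(x',\sigma)$, and no others. Being invariant with finite columns, $\phi$
is bounded in the word metric. By (E1) the same bound works for $\tr\,\phi$ on every $W_n$.
So $\tr$ is an additive functor to the bounded complexes in $\overline{\cald}(\cala)$.

The complexes $A_x\otimes C_*(xF_n)$ form a subcomplex of $\tr A$ that lies in
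$\cald(\cala)$. The maps $\id\otimes xh'x^{-1}$ on $A_x\otimes C_*(P_n)$, for all $x$ and
$n$, form an invariant map of degree one, which is bounded by
Lemma~\ref{lem:contraction}(b). By part (c) it is a chain homotopy from the identity of
$\tr A$ to a chain map that factors through this subcomplex. Hence $\tr$ takes values in
$\chfd\cald(\cala)$, and by (K4) it induces a homomorphism as in the statement.

Finally restrict to $W_n$ and work in $\overline{\calc}^{\Gamma}(W_n;\cala)$, where
morphisms need not be bounded. Let $i_nA$ be $A$ placed on the orbit
$\{(x,x)\mid x\in\Gamma\}$, where the second $x$ is a vertex of $P_n$. The augmentations
$A_x\otimes C_*(P_n)\to A_x$ define a chain map $(\tr A)|_{W_n}\to i_nA$ that is natural in
$A$. It is a chain homotopy equivalence, with the inclusion as an inverse and the maps
$\id\otimes xhx^{-1}$ as a homotopy. Since $i_n$ is the equivalence used to define $p_n$,
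(K4) gives $p_n\circ\tr=\id$.
\end{proof}

%---------------------------------------------------------------------
\section{A swindle in the coefficients} \label{sec:swindle}

From now on $\Gamma$ may be any group. Let $V=\coprod_{H\in\VCyc}\Gamma/H$. Let $\IT$ be
the tree that consists of a root and, for each $v\in V$, a ray $(v,1),(v,2),\dots$ attached
to the root. The group $\Gamma$ permutes the rays. Define the additive $\Gamma$-category
\[
T\cala\subset\overline{\calc}(\IT;\cala)
\]
to have the objects whose support meets only finitely many rays, and the bounded morphisms.
Let $\iota\colon\cala\to T\cala$ place an object at the root.

For $v\in V$ let $\Sigma_v\colon\cala\to T\cala$ place a copy of an object, or of a
morphism, at each of the points $(v,1),(v,2),\dots$. Moving one step outward along this ray
is a natural isomorphism
\begin{equation} \label{eq:swindle}
\iota\oplus\Sigma_v\cong\Sigma_v .
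\end{equation}
We have $g\circ\Sigma_v=\Sigma_{gv}\circ g$, and $g$ carries the isomorphism
\eqref{eq:swindle} for $v$ to the one for $gv$.

\begin{proposition} \label{prop:coefficients}
The map $\iota\colon K_*(\cala\rtimes H)\to K_*(T\cala\rtimes H)$ is zero for every
$H\in\VCyc$, and $\iota\colon\Wh_*(\cala)\to\Wh_*(T\cala)$ is bijective.
\end{proposition}

\begin{proof}
The group $H$ fixes some $v\in V$. For this $v$ both $\Sigma_v$ and \eqref{eq:swindle} are
$H$-equivariant. They therefore pass to $\cala\rtimes H$, and (K1) gives the first claim.

Let $T_f\cala\subset T\cala$ be the full subcategory of finitely supported objects. Then
$\iota\colon\cala\to T_f\cala$ is an equivalence. For each $\Gamma$-set $X$ the inclusion
$T_f\cala*_{\Gamma}X\subset T\cala*_{\Gamma}X$ is a Karoubi filtration, with splittings
given by restriction to balls about the root. Passing to the quotient means ignoring
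finitely many matrix entries.

Let $\calb$ be the $\Gamma$-category of all objects and bounded morphisms over a single ray
$\{1,2,\dots\}$ with trivial action, modulo the finitely supported objects. A morphism of
$T\cala$ has only finitely many nonzero entries that involve the root or join two different
rays. So the quotient above is equivalent to $\calb*_{\Gamma}(V\times X)$, naturally in
$X$. By (K3) we get a natural fibration sequence
\[
\bfK_{\cala}(X)\to\bfK_{T\cala}(X)\to\bfK_{\calb}(V\times X).
\]
Since $\bfK_{\calb}$ takes disjoint unions to wedges, the homology theory defined by the
third term is $H_*^{\Gamma}(V\times-;\bfK_{\calb})$. Its assembly map is induced by
$V\times E\Gamma(\VCyc)\to V$. This is a $\Gamma$-homotopy equivalence, because the
isotropy groups of $V$ are virtually cyclic. Hence $\iota$ induces an equivalence between
the cofibers of the other two assembly maps.
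\end{proof}

%---------------------------------------------------------------------
\section{A vanishing theorem for control spaces} \label{sec:vanishing}

It remains to prove statement (iii) of Section~\ref{sec:outline}.

\begin{theorem} \label{thm:vanishing}
Let $W$ be a control space of multiplicity $N$ and let $\beta\in K_*\cald(\cala)$. Then
$p_n\iota^N\beta=0$ for all sufficiently large $n$.
\end{theorem}

\subsection{Filtration by the number of labels}
For $w\in W$ and $k\in\IN$ let $\Lambda_k(w)$ be the set of labels on the ball of radius
$k$ about $w$. For $j\geq1$ put
\[
Y_{j,k}=\{w\in W\mid\Lambda_k(w)\text{ has at least $j$ elements}\}.
\]
These sets are $\Gamma$-invariant, and the $\alpha$-neighborhood of $Y_{j,k}$ lies in
$Y_{j,k+\alpha}$. Let $\cald_j(\cala)\subset\cald(\cala)$ be the full subcategory of
objects that are supported in $Y_{j,k}$ for some $k$. Then
\[
\cald(\cala)=\cald_1(\cala)\supset\cald_2(\cala)\supset\dots\supset\cald_{N+1}(\cala).
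\]
Each inclusion $\cald_{j+1}\subset\cald_j$ is a Karoubi filtration, with splittings given
by restriction to the sets $Y_{j+1,k}$. A morphism vanishes in $\cald_j/\cald_{j+1}$ if and
only if, for some $k$, all its nonzero columns are indexed by points of $Y_{j+1,k}$.

\begin{lemma} \label{lem:quotient}
The functor
$\iota\colon\cald_j(\cala)/\cald_{j+1}(\cala)\to\cald_j(T\cala)/\cald_{j+1}(T\cala)$
induces the zero map on $K_*$.
\end{lemma}

\begin{proof}
The stabilizer of a finite nonempty subset of $\call$ has a subgroup of finite index that
fixes a label, so it is virtually cyclic. We can therefore choose a $\Gamma$-map $f$ from
the set of these subsets to $V$. Define a $\Gamma$-map $v\colon W\to V$ as follows. If some
$\Lambda_k(w)$ has exactly $j$ elements, put $v(w)=f(\Lambda_k(w))$. This does not depend
on $k$, because the sets $\Lambda_k(w)$ are nested. Otherwise put $v(w)=f(\{\lambda(w)\})$.

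Call a morphism $\phi$ of $\cald_j(\cala)$ \emph{diagonal} if $\phi_{w',w}\neq0$ implies
$v(w')=v(w)$. We claim that every morphism of $\cald_j/\cald_{j+1}$ has a diagonal
representative. Let $\phi$ have bound $\alpha$, and let its source and target be supported
in $Y_{j,k}$. Suppose that $\phi_{w',w}\neq0$ and $w\notin Y_{j+1,k+\alpha}$. The sets
$\Lambda_k(w)$ and $\Lambda_k(w')$ have at least $j$ elements each. Both lie in
$\Lambda_{k+\alpha}(w)$, which has at most $j$ elements. So the three sets are equal, and
$v(w)=v(w')$. Deleting the columns indexed by $Y_{j+1,k+\alpha}$ thus makes $\phi$ diagonal
without changing its class.

For objects $A$ and diagonal morphisms $\phi$ put
\[
(\Sigma A)_w=\Sigma_{v(w)}(A_w),\qquad(\Sigma\phi)_{w',w}=\Sigma_{v(w)}(\phi_{w',w})
\quad\text{if } v(w')=v(w),
\]
all other entries being zero. These are invariant because $v$ is equivariant. The
construction respects sums and composition, and it enlarges neither the support of an
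object nor the set of nonzero entries of a morphism. It therefore defines an additive
functor $\Sigma$ between the two quotient categories. The isomorphisms \eqref{eq:swindle},
applied at each $w$, give an invariant isomorphism $\iota A\oplus\Sigma A\cong\Sigma A$
with bound $0$. It is natural for diagonal morphisms, hence natural on the quotient. Now
apply (K1).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
By Lemma~\ref{lem:quotient} and (K3), the image under $\iota$ of a class in
$K_*\cald_j(\cala)$ comes from $K_*\cald_{j+1}(T\cala)$. Using this $N$ times, with
coefficients $\cala,T\cala,\dots,T^{N-1}\cala$, we find that $\iota^N\beta$ comes from
$K_*\cald_{N+1}(T^N\cala)$. By (K2) it comes from the subcategory of objects supported in
$Y_{N+1,k}$ for a single $k$. For $n\geq k$ the set $Y_{N+1,k}$ does not meet $W_n$, by
Definition~\ref{def:control}. Restriction to $W_n$ is then zero on this subcategory, and so
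$p_n\iota^N\beta=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:hyperbolic}, and with it the proof of
Theorem~\ref{thm:main}.

%---------------------------------------------------------------------
\end{document}
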